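\documentclass[a4paper,10pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amsmath,amssymb,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\newtheorem*{claim*}{Claim}

\DeclareMathOperator{\OR}{\overline{R}}
\DeclareMathOperator{\Var}{Var}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\eps}{\varepsilon}

\title[On ordered Ramsey numbers of arbitrary permutation matchings]{On ordered Ramsey numbers of\\ arbitrary permutation matchings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The \emph{ordered Ramsey number} $\OR(\cG;q)$ of a graph $\cG$ with linearly ordered vertices is the least $N$ for which every $q$-coloring of the pairs from $\{1,\dots,N\}$ yields a monochromatic order-preserving copy of $\cG$.

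We show that every ordered matching $\cM$ with $n$ edges and interval chromatic number two satisfies $\OR(\cM;2)=O(n^2\log\log n/\log n)$. This is the first improvement on the order of the elementary quadratic bound. It is tight up to the factor $\log\log n$, and so it settles a problem of Conlon, Fox, Lee, and Sudakov up to this factor.

We also prove that the largest value of $\OR(\cM;q)$ over these matchings is $n^{(1/2+o(1))q}$ when first $n$ and then $q$ tend to infinity. This determines the leading constant in the exponent, which was known to lie between $1/4$ and $1$, and answers a question of Balko and Grinerov\'a asymptotically in $q$.

Both upper bounds come from a random increasing sequence that imitates independent samples for any prescribed permutation.
\end{abstract}

\maketitle

\section{Introduction}

An \emph{ordered graph} is a graph whose vertex set carries a linear order. A \emph{copy} of one ordered graph in another is given by an increasing map that sends edges to edges. We write $[n]=\{1,\dots,n\}$ and we let $\cK_N$ be the complete graph on $[N]$ with the natural order. The \emph{$q$-color ordered Ramsey number} $\OR(\cG;q)$ is the least $N$ such that a monochromatic copy of $\cG$ appears however the edges of $\cK_N$ are colored with $q$ colors. The systematic study of these numbers began with the work of Balko, Cibulka, Kr\'al, and Kyn\v{c}l~\cite{bckk} and of Conlon, Fox, Lee, and Sudakov~\cite{cfls}; see also the survey~\cite{survey}.

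The \emph{interval chromatic number} of an ordered graph is the least number of independent sets of consecutive vertices that cover it. For a permutation $\pi$ of $[n]$, called an \emph{$n$-permutation}, let $\cM(\pi)$ be the ordered matching on $[2n]$ with the edges $\{i,n+\pi(i)\}$, $i\in[n]$. These are exactly the ordered perfect matchings with $n$ edges and interval chromatic number two. We study the function
\[
f_q(n)=\max\{\OR(\cM(\pi);q)\colon \pi\text{ is an $n$-permutation}\}.
\]

It is convenient to work with matrices. A $\{0,1\}$-matrix \emph{contains} $\pi$ if it has rows $x_1<\dots<x_n$ and columns $y_1<\dots<y_n$ with a $1$ in every position $(x_i,y_{\pi(i)})$. Otherwise it \emph{avoids} $\pi$. A coloring of $\cK_{2N}$ gives a colored $N\times N$ matrix that records the edges between the two halves of the vertex set. If one color class of this matrix contains $\pi$, then the coloring has a monochromatic copy of $\cM(\pi)$.

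The rows and columns of a submatrix need not be consecutive. We write $\log$ for the binary logarithm and $\|X\|=(\E X^2)^{1/2}$ for a random variable $X$.

\section{Previous results}

Split an $n^2\times n^2$ matrix into blocks of size $n\times n$. Either each of the blocks $(i,\pi(i))$ has a $1$-entry, and then the matrix contains $\pi$, or one of them is all-zero. This argument from~\cite{cfls} gives $f_2(n)\le 2n^2$. Conlon et al.~\cite{cfls} used the van der Corput permutation to prove $f_2(n)=\Omega(n^2/(\log^2n\log\log n))$. Balko, Jel\'inek, and Valtr then obtained the following bound.

\begin{theorem}[\cite{bjv}]\label{thm-bjv}
Almost every $n$-permutation $\pi$ satisfies $\OR(\cM(\pi);2)=\Omega(n^2/\log^2n)$.
\end{theorem}

Gishboliner and Li~\cite{gl} recently extended the quadratic upper bound to all ordered forests with interval chromatic number two. To our knowledge, it has remained open whether $f_2(n)=o(n^2)$.

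\begin{problem}[{\cite[Problem~6.3]{cfls}, see also \cite{bjv,survey}}]\label{prob-two}
Determine the order of magnitude of $f_2(n)$.
\end{problem}

With more colors the gap is polynomial. Balko and Grinerov\'a (see~\cite[Section~3]{bg}) showed that, for a constant $c_q>0$ and all large $n$,
\begin{equation}\label{eq-bg}
c_q\,n^{q/4}/\log^qn\le f_q(n)\le 4n^q.
\end{equation}
They asked the following question.

\begin{problem}[see~\cite{survey}]\label{prob-many}
What is the leading constant in the exponent of $f_q(n)=n^{\Theta(q)}$?
\end{problem}

\section{Our results}

Our first result solves Problem~\ref{prob-two} up to a factor of $\log\log n$. In particular, $f_2(n)=n^2/(\log n)^{1+o(1)}$, so neither of the previous bounds is tight.

\begin{theorem}\label{thm-two}
There are constants $c,C>0$ such that, for all sufficiently large $n$,
\[
\frac{c\,n^2}{\log n}\le f_2(n)\le \frac{C\,n^2\log\log n}{\log n}.
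\]
\end{theorem}

The lower bound is a short refinement of the arguments in~\cite{bjv,cfls}. The main part is the upper bound, which follows at once from a stronger statement.

\begin{theorem}\label{thm-matrix}
There is a constant $C$ such that, for large $n$ and $N\ge Cn^2\log\log n/\log n$, every $N\times N$ $\{0,1\}$-matrix without an $n\times n$ all-zero submatrix contains every $n$-permutation.
\end{theorem}

Our second main result shows that the constant in Problem~\ref{prob-many} is $1/2$ in the limit $q\to\infty$. It also shows that the exponent $q$ in~\eqref{eq-bg} is too large for every $q\ge3$.

\begin{theorem}\label{thm-many}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item\label{it-upper} For every $\eps>0$ there are $A$ and $n_0$ such that $f_q(n)\le n^{(1/2+\eps)q+A}$ for all $q\ge2$ and $n\ge n_0$.
\item\label{it-lower} For every $q\ge 2$ and all sufficiently large $n$, we have $f_q(n)\ge n^{q/2}/(4\log^{4q}n)$.
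\item\label{it-three} There is an absolute constant $\lambda>0$ such that $f_q(n)\le 10n^{q-\lambda}$ for all $q\ge3$ and all sufficiently large $n$.
\end{enumerate}
\end{theorem}

The block argument finds, in any large matrix avoiding an $n$-permutation, an all-zero submatrix that takes up about an $n^{-2}$ fraction of the entries. Part~\ref{it-upper} rests on the following improvement to $n^{-1-2\eps}$.

\begin{theorem}\label{thm-zero}
For every $\eps\in(0,1)$ there are $A$ and $n_0$ with the following property. If $n\ge n_0$ and $a,b\ge n^A$, then every $a\times b$ $\{0,1\}$-matrix that avoids an $n$-permutation has, for some $\theta\in[0,1/2]$, an all-zero submatrix with at least $an^{-\theta-\eps}$ rows and at least $bn^{\theta-1-\eps}$ columns.
\end{theorem}

We do not know whether the factor $\log\log n$ in Theorem~\ref{thm-two} is needed, and we do not determine the exponent of $f_q(n)$ for any fixed $q\ge 3$.

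All our upper bounds follow one plan. We choose rows $x_1<\dots<x_n$ and run the \emph{greedy scan}. It handles the indices $i\in[n]$ in increasing order of $\pi(i)$ while reading the columns once, from left to right. If the current column has a $1$ in row $x_i$, then it is assigned to $i$ and the scan turns to the next index. Otherwise $i$ \emph{skips} this column. Scans of this type were used, for example, by He and Kwan~\cite{hk}.

The scan is slow only if it meets a long monotone chain of zeros. Such chains would be unlikely if the rows were independent and identically distributed. However, the rows have to increase, and $\pi$ is arbitrary and so provides no randomness. In Section~\ref{sec-random} we construct a random increasing sequence of rows for which the chains are still short. We apply it to two colors in Section~\ref{sec-two} and to more colors in Section~\ref{sec-many}. The lower bounds are proved in Section~\ref{sec-lower}.

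\section{Random increasing sequences with short chains}\label{sec-random}

Throughout this section, $J$ is a finite linearly ordered set of \emph{columns}, and each column $y$ has a measurable set $Z_y\subseteq\mathbb R$ of \emph{obstacles}. In the applications, row $x$ of a matrix is identified with the interval $[x,x+1)$.

Fix integers $m,Q\ge2$ and a complete $m$-ary rooted tree of height $h$, with the children of each node ordered from left to right. The \emph{$(m,Q)$-process} on a bounded interval $I$ assigns an interval $I_v$ to each node $v$. The root gets $I$. At every node $v$ that is not a leaf we do the following.
\begin{enumerate}
\item Choose a subinterval $I'_v$ of $I_v$ of length $|I_v|/Q$ uniformly at random.
\item Choose $j\in\{0,\dots,Q-1\}$ uniformly, cut $I'_v$ into $m^j$ equal intervals, and let $W_v$ be one of them chosen uniformly.
\item Cut $W_v$ into $m$ equal intervals and give them to the children of $v$ from left to right.
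\end{enumerate}
At every leaf $i$ we choose a point $x_i$ uniformly in the left half of $I_i$. The choices at a node are made relative to its interval, and those at distinct nodes are independent. Thus, given all choices outside the subtree of $v$, this subtree undergoes the $(m,Q)$-process on $I_v$. If
\begin{equation}\label{eq-room}
|I|\ge 2(Qm^Q)^h,
\end{equation}
then every leaf interval has length at least $2$, so the integers $\lfloor x_i\rfloor$ strictly increase from left to right.

The random scale in step~2 makes the children of $v$ look alike. This is a familiar device in regularity and prediction arguments for sequences; see, for instance,~\cite{app,drucker}.

Let $\prec$ be an arbitrary linear order of the leaves, unrelated to the tree. For a set $S$ of leaves, a \emph{chain} in $S\times J$ is a sequence $(i_1,y_1),\dots,(i_k,y_k)$ of elements of $S\times J$ such that
\[
i_1\prec\dots\prec i_k,\qquad y_1<\dots<y_k,\qquad x_{i_j}\in Z_{y_j}\ \text{ for every }j.
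\]
Let $X(S,J)$ be the maximum length of a chain. Note that $X(S\cup S',J)\le X(S,J)+X(S',J)$.

We measure the obstacles with the help of a parameter $\eta\in(0,1/2]$. For intervals $I$ and $U$, put
\[
\nu_I(y)=\frac{|Z_y\cap I|}{|I|},\qquad
\Phi(I,J)=\sum_{y\in J}\nu_I(y)^{1-\eta},\qquad
D(I,U)=\sum_{y\in J}\bigl|\nu_I(y)^{1-\eta}-\nu_U(y)^{1-\eta}\bigr|.
\]
We write $\Phi(I)$ for $\Phi(I,J)$. Observe that $\Phi(U,J')\le\Phi(I,J')+D(I,U)$ for every $J'\subseteq J$.

We prove two estimates. Both hold for all $h$, $I$, $S$, $\prec$, $J$, and all obstacles. The first one does not depend on $h$, so it is useful even when $S$ is a very small part of the tree.

\begin{proposition}\label{prop-binary}
There are absolute constants $\eta\in(0,1/10]$, $Q$, and $C$ such that the $(2,Q)$-process satisfies
\[
\|X(S,J)\|\le C|S|^{1-3\eta}\,\Phi(I,J)^{1/2}.
\]
\end{proposition}

The second one nearly attains the square-root behavior of independent samples.

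\begin{proposition}\label{prop-sharp}
For every $\eta\in(0,1/2]$ there are $m$ and $Q$ such that the $(m,Q)$-process satisfies
\[
\|X(S,J)\|\le 2m^{\eta h}|S|^{1/2+\eta}\,\Phi(I,J)^{1/2}.
\]
\end{proposition}

We start with three lemmas about densities.

\begin{lemma}\label{lem-mean}
Let $v$ be a node and let $U$ be one of $I_v,I'_v,W_v$. Then $\E\nu_U(y)\le(1+2/Q)\nu_I(y)$ for every $y$, and $\E\Phi(U)\le(1+2/Q)\Phi(I)\le 2\Phi(I)$. Moreover, $\Pr[x_i\in Z_y]\le4\nu_I(y)$ for every leaf $i$.
\end{lemma}

\begin{proof}
The first inequality is trivial if $U=I$. Otherwise fix all choices except step~1 at the root. A point with a given relative position in $U$ is then uniformly distributed on a subinterval of $I$ of length $(1-1/Q)|I|$. This gives the first inequality. The second follows by Jensen's inequality, and the last from $\Pr[x_i\in Z_y\mid I_i]\le2\nu_{I_i}(y)$.
\end{proof}

\begin{lemma}\label{lem-stable}
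Let $\rho\ge0$ and let $U$ be a random interval with $\E\nu_U(y)\le(1+\rho)\nu_I(y)$ for all $y$. Then, for every $\zeta\in(0,1)$,
\[
\E D(I,U)\le\zeta\Phi(I)+\frac{12}{\eta\zeta}\bigl((1+\rho)\Phi(I)-\E\Phi(U)\bigr).
\]
\end{lemma}

\begin{proof}
The function $g(t)=\eta+(1-\eta)t-t^{1-\eta}$ is convex on $[0,\infty)$, it has $g(1)=g'(1)=0$, and $g''\ge\eta/6$ on $(0,2]$. Thus $g(1\pm\zeta)\ge\eta\zeta^2/12$, and convexity gives $g(t)\ge\eta\zeta|t-1|/12$ whenever $|t-1|\ge\zeta$. Hence, for all $t\ge0$,
\[
|t^{1-\eta}-1|\le|t-1|\le\zeta+12g(t)/(\eta\zeta).
\]
Substitute $t=\nu_U(y)/\nu_I(y)$, multiply by $\nu_I(y)^{1-\eta}$, take expectations, and sum over $y$. Columns with $\nu_I(y)=0$ contribute nothing.
\end{proof}

\begin{lemma}\label{lem-alike}
For every node $v$ that is not a leaf,
\[
\E\sum_{c\text{ child of }v}D(W_v,I_c)\le\frac{26m}{\eta\sqrt Q}\,\Phi(I).
\]
\end{lemma}

\begin{proof}
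Condition on $I'_v$. Let $U_0=I'_v$ and let $U_{j+1}$ be a uniformly random one of the $m$ equal parts of $U_j$. The conditional expectation of the sum is $(m/Q)\sum_{j<Q}\E D(U_j,U_{j+1})$. Apply Lemma~\ref{lem-stable} to each term, conditionally on $U_j$, with $\rho=0$ and $\zeta=Q^{-1/2}$. The differences $\E\Phi(U_j)-\E\Phi(U_{j+1})$ telescope, so we get at most
\[
\frac mQ\Bigl(Q\zeta+\frac{12}{\eta\zeta}\Bigr)\Phi(I'_v)\le\frac{13m}{\eta\sqrt Q}\,\Phi(I'_v).
\]
Finally, $\E\Phi(I'_v)\le2\Phi(I)$ by Lemma~\ref{lem-mean}.
\end{proof}

The next lemma is the source of the gain in Proposition~\ref{prop-binary}. It will show that two independent chains with similar sets of obstacles cannot always be concatenated.

\begin{lemma}\label{lem-pair}
There is an absolute constant $c_0\in(0,1)$ with the following property. Let $\varphi,\delta\ge0$ be real numbers and let $\cF$ be a $\sigma$-field. Let $0\le a'\le a$, $0\le b'\le b$, and $\Delta\ge0$ be random variables such that $a,a',\Delta$ are $\cF$-measurable, $\E\Delta\le\delta$, and
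\begin{align*}
\E a^2&\le\varphi+\delta,& \E[b^2\mid\cF]&\le\varphi+\Delta,\\
\E a'^2&\le\varphi/2+\delta,& \E[b'^2\mid\cF]&\le\varphi/2+\Delta.
\end{align*}
Then $T=\max\{a'+b,\,a+b'\}$ satisfies $\|T\|\le(2-c_0)\sqrt\varphi+3\sqrt\delta$.
\end{lemma}

\begin{proof}
If $\varphi=0$, use $T\le a+b$. Otherwise rescale so that $\varphi=1$.

First let $\delta=0$, and suppose that $\E T^2\ge4-\zeta$. Since $T\le a+b$ and $\E(a+b)^2\le4$, we obtain $\E(a+b-T)^2\le\zeta$, $\E(a-b)^2\le\zeta$, and $\E ab\ge1-\zeta/2$. As $\E[b\mid\cF]\le1$, we also have $\E a\ge1-\zeta/2$, and so $\E(a-1)^2\le\zeta$. Hence, with probability $1-O(\zeta)$, the three quantities
\[
|a-1|,\qquad |a-b|,\qquad a+b-T=\min\{a-a',b-b'\}
\]
are at most $0.03$. In that event $a'\ge0.9$ or $b'\ge0.9$. On the other hand, Markov's inequality gives $\Pr[a'<0.9]\ge1/3$ and $\Pr[b'<0.9\mid\cF]\ge1/3$, so both variables are below $0.9$ with probability at least $1/9$. Thus $\zeta$ is bounded below by a positive absolute constant, as required.

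In general, divide $a,a'$ by $\sqrt{1+2\delta}$ and $b,b'$ by $\sqrt{1+2\Delta}$. The new variables $\tilde a,\tilde a',\tilde b,\tilde b'$ satisfy the assumptions with $\delta=0$. Moreover, $\E[(b-\tilde b)^2\mid\cF]\le(\sqrt{1+2\Delta}-1)^2\le2\Delta$, and likewise $\E(a-\tilde a)^2\le2\delta$. The variable $T$ has decreased by at most $(a-\tilde a)+(b-\tilde b)$, whose norm is at most $2\sqrt{2\delta}\le3\sqrt\delta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-binary}]
We choose $\eta$ sufficiently small in terms of $c_0$, and then $Q\ge2/\eta^2$ sufficiently large in terms of $\eta$. Put $\alpha=1-3\eta$, $\eps=\eta^3$, and $C=12/\eps$. We use induction on $s=|S|$, for all trees, intervals, and sets of columns at once. If $s\le6/\eps$, then Lemma~\ref{lem-mean} gives $\|X(\{i\},J)\|\le2\Phi(I)^{1/2}$ for every $i\in S$, and the bound follows by subadditivity.

Let $s>6/\eps$ and put $k=\lfloor\eps s/2\rfloor\ge\eps s/3$. It suffices to find disjoint $k$-element sets $S_1,S_2\subseteq S$ with
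\begin{equation}\label{eq-gain}
\|X(S_1\cup S_2,J)\|\le(2-c_0/2)\,Ck^\alpha\Phi(I)^{1/2}.
\end{equation}
Indeed, we can then apply induction to the other $s-2k$ leaves and use
\[
(2-c_0/2)k^\alpha+(s-2k)^\alpha\le s^\alpha+ks^{\alpha-1}\bigl((2-c_0/2)(3/\eta^3)^{3\eta}-2\alpha\bigr)\le s^\alpha.
\]
The last inequality holds because $(3/\eta^3)^{3\eta}$ and $\alpha$ both tend to $1$ as $\eta\to0$.

We first describe how Lemma~\ref{lem-pair} will be applied. Any two disjoint sets of at least $2k$ leaves have $k$-element subsets $S_1$ and $S_2$, respectively, one of which entirely precedes the other in $\prec$. To see this, take the first $k$ elements of the set whose $k$th element comes earlier, and the last $k$ elements of the other set. Given an interval $U$, choose a median column $y^*$, so that both $J^-=\{y\in J\colon y<y^*\}$ and $J^+=\{y\in J\colon y>y^*\}$ satisfy $\Phi(U,J^\pm)\le\Phi(U)/2$. If $S_1$ precedes $S_2$, put
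\[
(a,a',b,b')=\frac1{Ck^\alpha}\bigl(X(S_1,J),\,X(S_1,J^-),\,X(S_2,J),\,X(S_2,J^+)\bigr).
\]
If $S_2$ precedes $S_1$, interchange $J^-$ and $J^+$. In any chain, either the pairs from the earlier set use only $J^-$, or the pairs from the later set use only $J^+$. Therefore
\[
X(S_1\cup S_2,J)\le Ck^\alpha\max\{a'+b,\,a+b'\}.
\]
For a node $v$, let $S_v$ be the part of $S$ in the subtree of $v$. We distinguish two cases.

\emph{Case 1: some node $u$ has children $v_1,v_2$ with $|S_{v_1}|,|S_{v_2}|\ge\eps s$.}
Choose $S_1\subseteq S_{v_1}$ and $S_2\subseteq S_{v_2}$ as above, condition on $W_u$, and take $U=W_u$. The two subtrees are now independent. By induction, Lemma~\ref{lem-pair} applies with $\cF$ generated by the choices in the subtree of $v_1$, with $\varphi=\Phi(W_u)$, and with $\delta=\Delta=D(W_u,I_{v_1})+D(W_u,I_{v_2})$. We remove the conditioning using the triangle inequality and Lemmas~\ref{lem-mean} and~\ref{lem-alike}, and obtain
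\[
\frac{\|X(S_1\cup S_2,J)\|}{Ck^\alpha}\le\Bigl((2-c_0)(1+2/Q)^{1/2}+3\Bigl(\frac{52}{\eta\sqrt Q}\Bigr)^{1/2}\Bigr)\Phi(I)^{1/2}.
\]
This gives~\eqref{eq-gain} for large $Q$.

\emph{Case 2: there is no such node.}
Walk down from the root, always to a child with the larger part of $S$. Each step leaves behind fewer than $\eps s$ elements, so we reach a node $v$ with $\eps s\le|S\setminus S_v|<2\eps s$. If $\E\Phi(I_v)\le(1-\eta^2)\Phi(I)$, then we finish directly. Induction for $S_v$, conditionally on $I_v$, and for $S\setminus S_v$ gives
\[
\|X(S,J)\|\le\bigl((1-\eta^2)^{1/2}+(2\eta^3)^{1-3\eta}\bigr)Cs^\alpha\Phi(I)^{1/2}\le Cs^\alpha\Phi(I)^{1/2}
\]
for small $\eta$.

Otherwise Lemma~\ref{lem-stable}, with $\rho=2/Q\le\eta^2$ and $\zeta=\sqrt\eta$, gives $\E D(I,I_v)\le25\sqrt\eta\,\Phi(I)$. Choose $S_1\subseteq S\setminus S_v$ and $S_2\subseteq S_v$ as above and take $U=I$. Let $\cF$ be generated by the choices outside the subtree of $v$. Apply induction to $S_1$ in the whole tree and, conditionally on $\cF$, to $S_2$ in the subtree of $v$. This verifies the assumptions of Lemma~\ref{lem-pair} with $\varphi=\Phi(I)$, $\Delta=D(I,I_v)$, and $\delta=25\sqrt\eta\,\Phi(I)$. Since $2-c_0+15\eta^{1/4}\le2-c_0/2$ for small $\eta$, we again obtain~\eqref{eq-gain}.
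\end{proof}

For the second proposition we use the Efron--Stein inequality in the following form; see~\cite[Theorem~3.1]{blm}. If $Y$ is a bounded function of finitely many independent variables and $Y_c$ is a bounded function of all of them but the $c$th, then $\Var Y\le\sum_c\E(Y-Y_c)^2$.

\begin{proof}[Proof of Proposition~\ref{prop-sharp}]
Put $\alpha=1/2+\eta$. Choose an integer $t$ with $t^\eta\ge8$, let $K=8t^2+3$, and choose $m$ with $m^\eta\ge K$. Let $Q$ be large in terms of $m$ and $\eta$. We prove by induction on $h$ that
\[
\|X(S,J)\|\le2K^h|S|^\alpha\Phi(I,J)^{1/2}.
\]
For $h=0$ this follows from Lemma~\ref{lem-mean}. Let $h\ge1$, put $\Lambda=2K^{h-1}$, and let $W$ be the interval chosen in step~2 at the root. For a child $c$ of the root, let $S_c$ be the part of $S$ in its subtree and let
\[
J_c=\{y\in J\colon\nu_{I_c}(y)\le2\nu_W(y)\}.
\]
For $S'\subseteq S$ and $J'\subseteq J$, let $Y(S',J')$ be the maximum length of a chain in $S'\times J'$ all of whose pairs lie in $\bigcup_cS_c\times J_c$. Then
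\begin{equation}\label{eq-split}
X(S,J)\le Y(S,J)+\sum_cX(S_c,J\setminus J_c).
\end{equation}
The definition of $J_c$ gives $\Phi(I_c,J\setminus J_c)\le4D(W,I_c)$. By induction, applied conditionally on $W$, and by Lemma~\ref{lem-alike}, the sum in~\eqref{eq-split} has norm at most
\begin{equation}\label{eq-irregular}
m\Lambda|S|^\alpha\Bigl(\frac{104m}{\eta\sqrt Q}\,\Phi(I)\Bigr)^{1/2}\le\Lambda|S|^\alpha\Phi(I)^{1/2}.
\end{equation}

To estimate $Y(S,J)$, we condition on $W$ until the last paragraph of the proof. For $S'\subseteq S$ and $J'\subseteq J$, write
\[
Y=Y(S',J'),\qquad X_c=X(S'\cap S_c,J'\cap J_c),\qquad \sigma=\sqrt2\,\Lambda|S'|^\alpha\Phi(W,J')^{1/2}.
\]
Since $\Phi(I_c,J'\cap J_c)\le2\Phi(W,J')$ and $2\alpha\ge1$, induction gives $\sum_c\E X_c^2\le\sigma^2$. The subtrees of the children are independent, and deleting $S_c$ from $S'$ decreases $Y$ by at most $X_c$. The Efron--Stein inequality thus yields
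\begin{equation}\label{eq-var}
\Var Y\le\sigma^2.
\end{equation}
If $J'$ is a single column, then $Y\le\min\{1,\sum_cX_c^2\}$, and so $\E Y\le\min\{1,\sigma^2\}\le\sigma$.

We now show, by induction on $|S'|$ and for all $J'$, that $\E Y\le4t^2\sigma$. If $|S'|\le t$, then $\E Y\le\sum_c\E X_c\le t\sigma$. Otherwise split $S'$ into $t$ parts that are consecutive in $\prec$ and have size at most $2|S'|/t$. By cutting at quantiles, we can remove fewer than $t$ columns from $J'$ and split the rest into $t$ consecutive, possibly empty, parts $J''$ with $\Phi(W,J'')\le\Phi(W,J')/t$. We get $t^2$ \emph{cells} $B=S''\times J''$, and a chain meets fewer than $2t$ of them. Hence
\[
Y\le\sum_{y\text{ removed}}Y(S',\{y\})+2t\max_B\E Y(B)+\sum_B|Y(B)-\E Y(B)|.
\]
We bound the three terms using the estimate for a single column, the inner induction, and~\eqref{eq-var} for the cells, respectively. As $2t(2/t)^\alpha t^{-1/2}\le4t^{-\eta}\le1/2$, we obtain
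\[
\E Y\le t\sigma+2t\cdot4t^2(2/t)^\alpha t^{-1/2}\sigma+t^2\sigma\le4t^2\sigma.
\]

Together with~\eqref{eq-var}, this shows that the conditional norm of $Y(S,J)$ is at most $(4t^2+1)\sqrt2\,\Lambda|S|^\alpha\Phi(W)^{1/2}$. Since $\E\Phi(W)\le2\Phi(I)$, its unconditional norm is at most $(8t^2+2)\Lambda|S|^\alpha\Phi(I)^{1/2}$. Adding~\eqref{eq-irregular} completes the induction.
\end{proof}

\section{A subquadratic upper bound for two colors}\label{sec-two}

Here we prove Theorem~\ref{thm-matrix}. Let $\eta$ and $Q$ be the constants from Proposition~\ref{prop-binary}, let $n$ be large, and set
\[
\beta=\frac\eta4,\qquad\gamma=\frac1{\log(Q2^Q)},\qquad\lambda=\frac{\beta\gamma}{20},\qquad h=\lfloor\gamma\log n\rfloor,\qquad g=\Bigl\lceil\frac n{2^h}\Bigr\rceil\le3n^{1-\gamma}.
\]

Consider a matrix with $3n$ columns whose rows are split into $g$ \emph{bands}, each consisting of at least $2n$ consecutive rows. For an integer $L$, split the columns from left to right into \emph{$L$-windows} of $L$ columns, the last one possibly shorter. A set $Z$ of positions is \emph{$L$-sparse} if
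\begin{itemize}
\item every row has at most $L^\beta$ positions of $Z$ in each $L$-window, and
\item in every column, $Z$ occupies at most an $L^{-2}$ fraction of the rows of each band.
\end{itemize}

\begin{lemma}\label{lem-embed}
Let $n$ be sufficiently large and let $L_1,L_2$ be integers between $\log^4n$ and $n$. Suppose that, in a $\{0,1\}$-matrix as above, the zeros are covered by at most $n$ columns, an $L_1$-sparse set, and an $L_2$-sparse set. Then the matrix contains every $n$-permutation.
\end{lemma}

\begin{proof}
Fix $\pi$ and write $i\prec i'$ if $\pi(i)<\pi(i')$. Split $[n]$ into $g$ groups of at most $2^h$ consecutive integers. Identify the $j$th group with the leftmost leaves of a binary tree of height $h$, and run the $(2,Q)$-process on the $j$th band, independently for all $j$. As $(Q2^Q)^h\le n$, condition~\eqref{eq-room} holds. We thus obtain strictly increasing rows $\lfloor x_1\rfloor,\dots,\lfloor x_n\rfloor$.

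Let $Z$ be an $L$-sparse set, where $L\in\{L_1,L_2\}$, and use it as the set of obstacles. Chains are defined as before, although their indices may now come from different trees.

\begin{claim*}
If $S\subseteq[n]$, $|S|\le L$, and $J$ is an $L$-window, then $\Pr[X(S,J)>L^{1-2\beta}]\le\exp(-L^{0.3})$.
\end{claim*}

To prove the claim, we partition $S$ into pieces. In each tree, repeatedly choose a lowest node $v$ whose subtree has at least $\sqrt L$ remaining elements of $S$, and remove these elements as a \emph{piece rooted at $v$}. Such a piece has fewer than $2\sqrt L$ elements. In the end, fewer than $\sqrt L$ elements remain in the tree, and they form its \emph{leftover piece}. We list the pieces tree by tree. Within a tree, the leftover piece comes first and the other pieces follow in the reverse order of their removal.

A leftover piece $P$ is independent of all earlier pieces. By Lemma~\ref{lem-mean} and the second condition of sparseness, $\E X(P,J)\le|P|\cdot L\cdot4L^{-2}\le|P|L^{-3\beta}$.

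Now let $P$ be rooted at $v$. No earlier piece meets the subtree of $v$, so we may condition on all choices outside this subtree. For every outcome of $I_v$, H\"older's inequality and the first condition of sparseness give
\[
\Phi(I_v,J)\le|J|^\eta\Bigl(\sum_{y\in J}\nu_{I_v}(y)\Bigr)^{1-\eta}\le L^{\eta+\beta}.
\]
By Proposition~\ref{prop-binary} and $|P|\ge\sqrt L$, the conditional expectation of $X(P,J)$ is at most
\[
C|P|L^{-3\eta/2}L^{(\eta+\beta)/2}=C|P|L^{-7\beta/2}\le|P|L^{-3\beta}.
\]
We have $0\le X(P,J)\le|P|$ for all pieces and $\sum_P|P|^2\le2L^{3/2}$. The Azuma--Hoeffding inequality therefore yields
\[
\Pr\Bigl[\sum_PX(P,J)>L^{1-3\beta}+L^{0.9}\Bigr]\le\exp\Bigl(-\frac{2L^{1.8}}{2L^{3/2}}\Bigr)=\exp(-L^{0.3}).
\]
The claim follows, as $X(S,J)\le\sum_PX(P,J)$ and $\beta\le1/40$.

For each of the two sparse sets, split $[n]$ into $\lceil n/L\rceil$ sets $S$ of size at most $L$ that are consecutive in $\prec$. There are at most $6n^2$ pairs $(S,J)$ in total, and $\exp(-L^{0.3})\le\exp(-\log^{1.2}n)$. So we can fix rows for which $X(S,J)\le L^{1-2\beta}$ holds for all these pairs.

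Run the greedy scan on these rows. For a given $L$, it visits at most $\lceil n/L\rceil+\lceil3n/L\rceil\le6n/L$ of the sets $S\times J$. In one such set, each index skips at most $L^\beta$ positions of $Z$. Keeping one skipped position for each index that has any gives a chain, so at most $L^{1-\beta}$ positions of $Z$ are skipped in $S\times J$. Altogether the scan skips at most
\[
n+6nL_1^{-\beta}+6nL_2^{-\beta}<2n
\]
of the $3n$ columns. Hence it assigns a column to every index.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-matrix}]
Set
\[
L_1=\lceil(\log n)^{1/\beta}\rceil,\qquad L_2=\lfloor n^{\gamma/5}\rfloor,\qquad r=\Bigl\lfloor\frac{\lambda\log n}{\log(2L_1^2)}\Bigr\rfloor,\qquad N=3n\Bigl\lceil\frac nr\Bigr\rceil.
\]
Then $(2L_1^2)^r\le n^\lambda$, $r\le\log n\le L_1^\beta$, and $N=O(n^2\log\log n/\log n)$. It suffices to treat an $N\times N$ matrix with no $n\times n$ all-zero submatrix.

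Split its columns into $3n$ intervals of size $\lceil n/r\rceil$ and \emph{contract} each interval to a single column, which has a zero exactly in the rows that vanish on the whole interval. It is enough to find every $n$-permutation in the contracted matrix. This matrix has the following property:
\begin{equation}\label{eq-free}
\text{any $r$ columns are simultaneously zero in fewer than $n$ rows.}
\end{equation}

Call a zero \emph{crowded} if its row has at least $r$ zeros in the same $L_1$-window. By~\eqref{eq-free}, every column has at most $nL_1^r\le n^{1+\lambda}$ crowded zeros. The average row thus has at most $3n^{2+\lambda}/N\le rn^\lambda$ of them. We keep only the rows with at most $2rn^\lambda$ crowded zeros. There are at least $N/2$ such rows, and we split them into $g$ bands of size at least $\lfloor N/(2g)\rfloor\ge n^{1+\gamma/2}$. The crowded zeros now form an $L_2$-sparse set, since
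\[
2rn^\lambda\le L_2^\beta\qquad\text{and}\qquad n^{1+\lambda}/n^{1+\gamma/2}\le n^{-2\gamma/5}\le L_2^{-2}.
\]

Call a column \emph{heavy} for a band if it is zero in more than an $L_1^{-2}$ fraction of the rows of the band. We bound the number of heavy columns by the double counting of K\H{o}v\'ari, S\'os, and Tur\'an~\cite{kst}. Suppose that a band with $H$ rows has $p=2rL_1^2$ heavy columns. Its average row has at least $2r$ zeros in these columns, so convexity and~\eqref{eq-free} give
\[
H\,\frac{r^r}{r!}\le H\binom{2r}r\le n\binom pr\le n\,\frac{p^r}{r!}.
\]
Thus $H\le n(2L_1^2)^r\le n^{1+\lambda}$, a contradiction. Consequently, fewer than $gp\le n$ columns are heavy for some band. The zeros that lie outside these columns and are not crowded form an $L_1$-sparse set, as $r\le L_1^\beta$. Lemma~\ref{lem-embed} finishes the proof.
\end{proof}

\section{Upper bounds for more colors}\label{sec-many}

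In this section we prove Theorem~\ref{thm-zero} and parts~\ref{it-upper} and~\ref{it-three} of Theorem~\ref{thm-many}.

\begin{proof}[Proof of Theorem~\ref{thm-zero}]
Let $m$ and $Q$ be given by Proposition~\ref{prop-sharp} for $\eta=\eps/20$, and put $h=\lceil\log_mn\rceil$. Choose $A\ge2$ so that $n^A\ge4(Qm^Q)^h$ for all large $n$. Suppose that an $a\times b$ matrix has none of the required all-zero submatrices. We show that it contains a given $n$-permutation $\pi$.

Call a power of two $\ell$ \emph{admissible} if $\ell=ub/n$ with $1/16<u\le\sqrt n$. An \emph{$\ell$-block} is a set of columns of the form $\{j\ell+1,\dots,(j+1)\ell\}$. There are at most $n/u$ such blocks. By our assumption with $\theta=\max\{0,\log_nu\}$, fewer than $an^{-\eps}/u$ rows vanish on any one of them.

Let $\ell_0$ and $\ell_1$ be the smallest and the largest admissible number. For $\ell_1$ we have $u>\sqrt n/2$, so fewer than $an^{1-\eps}/u^2\le a/2$ rows vanish on some $\ell_1$-block. Delete these rows. No remaining row has $2\ell_1$ consecutive zeros.

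Run the $(m,Q)$-process of height $h$ on the remaining rows. Identify $[n]$ with the leftmost leaves and order them by $\pi$ as before. Condition~\eqref{eq-room} holds, so we get $n$ increasing rows. For each admissible $\ell=ub/n$, view the $\ell$-blocks as columns, the obstacles of a block being the rows that vanish on it. Let $X_\ell$ be the maximum length of a chain for these obstacles. The corresponding value of $\Phi$ is at most
\[
\frac nu\Bigl(\frac{2n^{-\eps}}u\Bigr)^{1-\eta}\le2u^{-2}n^{1-\eps/2+\eta}.
\]
As $m^h\le mn$, Proposition~\ref{prop-sharp} gives
\[
\E[\ell X_\ell]\le\frac{ub}n\cdot2(mn)^\eta n^{1/2+\eta}\cdot\sqrt2\,u^{-1}n^{1/2-\eps/4+\eta/2}\le3m^\eta\,b\,n^{-\eps/8}.
\]
There are $O(\log n)$ admissible numbers, so we can fix rows for which $\sum_\ell\ell X_\ell\le b/16$.

Run the greedy scan on these rows in the original columns. Each index $i$ skips a run of $z_i<2\ell_1$ consecutive zeros. As $\ell_0\le b/(8n)$, the runs with $z_i<2\ell_0$ have total length at most $b/4$. Every other run satisfies $2\ell\le z_i<4\ell$ for an admissible $\ell$, and so it contains an $\ell$-block. The runs are disjoint and appear in the order $\prec$. Hence, for each $\ell$, these blocks and their indices form a chain. The scan therefore skips at most $b/4+4\sum_\ell\ell X_\ell\le b/2\le b-n$ columns, and it finds $\pi$.
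\end{proof}

\begin{proof}[Proof of part~\ref{it-upper} of Theorem~\ref{thm-many}]
We may assume $\eps<1$. Let $A$ be given by Theorem~\ref{thm-zero} and let $N=\lceil n^{(1/2+\eps)q+A+1/2}\rceil$. Suppose that every color class of a $q$-colored $N\times N$ matrix avoids $\pi$. For $k=0,\dots,q$, we find a submatrix without the colors $1,\dots,k$ that has at least $Nn^{-\sigma}$ rows and at least $Nn^{-\tau}$ columns, where
\[
\sigma+\tau=k(1+2\eps)\qquad\text{and}\qquad|\sigma-\tau|\le1.
\]
These conditions imply that both dimensions are at least $n^A$. For $k=q$ we get a contradiction.

For $k=0$, take the whole matrix. Given the submatrix for $k<q$, regard color $k+1$ as $1$ and the other colors as $0$. If $\sigma\ge\tau$, apply Theorem~\ref{thm-zero}. It increases $\sigma$ by $\theta+\eps$ and $\tau$ by $1-\theta+\eps$. Thus $\sigma-\tau$ changes by $2\theta-1\in[-1,0]$ and stays in $[-1,1]$. If $\sigma<\tau$, argue in the same way with the transpose, which avoids $\pi^{-1}$.

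We conclude that $f_q(n)\le2N\le n^{(1/2+\eps)q+A+1}$.
\end{proof}

\begin{proof}[Proof of part~\ref{it-three} of Theorem~\ref{thm-many}]
We use the constants of Section~\ref{sec-two} and $L=\lfloor n^{\gamma/5}\rfloor$. We first show that if $a\ge n^{2-\gamma/2}$ and $b\ge3n$, then every $a\times b$ matrix avoiding an $n$-permutation has an all-zero submatrix with at least $an^{\lambda-1}$ rows and $\lfloor b/(3n)\rfloor$ columns.

Suppose not, and contract $3n$ disjoint intervals of $\lfloor b/(3n)\rfloor$ columns. Each new column has fewer than $an^{\lambda-1}$ zeros, so at least half of the rows have at most $6n^\lambda\le L^\beta$ zeros. Split these rows into $g$ bands of size at least $an^{\gamma-1}/7\ge2n$. Since $7n^{\lambda-\gamma}\le L^{-2}$, the zeros form an $L$-sparse set. This contradicts Lemma~\ref{lem-embed}.

Now consider a $3$-colored square matrix of order $N=\lceil4n^{3-\lambda}\rceil$ whose first two colors avoid $\pi$. The statement above gives a submatrix without the first color that has at least $4n^2$ rows and at least $n^{2-\lambda}$ columns. Applying it again to the transpose, we find an $n\times n$ submatrix entirely in the third color. Each further color costs a factor $n$ by the block argument. Thus $f_q(n)\le2n^{q-3}N\le10n^{q-\lambda}$.
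\end{proof}

\section{Lower bounds}\label{sec-lower}

For two colors we take the van der Corput permutation and a blow-up of a random coloring, as Conlon et al.~\cite{cfls} did. As in~\cite{bjv}, the argument has two cases, depending on a product of two interval sizes.

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm-two}]
Since $f_2$ is nondecreasing, we may assume that $n$ is a power of two. Define $\pi(i)-1$ by reversing the $\log n$ binary digits of $i-1$. Call an interval \emph{dyadic} if it has the form $\{j2^k+1,\dots,(j+1)2^k\}$. If $I,J\subseteq[n]$ are dyadic and $|I||J|=n$, then exactly one point $(i,\pi(i))$ lies in $I\times J$. An interval of size $u$ contains a dyadic interval of size at least $u/4$, and it is covered by two dyadic intervals of size less than $2u$. So, for arbitrary intervals, $I\times J$ contains a point if $|I||J|\ge16n$, and it contains at most $256$ points if $|I||J|\le16n$.

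Let $\delta>0$ be a small constant, $t=\lfloor\delta n\rfloor$, and $s=\lfloor\delta n/\log n\rfloor$. Split $[st]$ into $t$ consecutive blocks of size $s$. For every pair of blocks, equal or distinct, choose one of two colors independently and uniformly, and use it on all edges between them.

A copy of $\cM(\pi)$ induces a partition of $[2n]$ into $t$ possibly empty intervals of size at most $s$. Their intersections with the two halves of $[2n]$ are the \emph{left parts} and the \emph{right parts}. Distinct pairs consisting of a nonempty left part and a nonempty right part correspond to distinct pairs of blocks. Let $u$ be the least integer such that at least $2n/3$ vertices lie in left parts of size at most $u$. Then more than $n/3$ vertices lie in left parts of size at least $u$. Define $v$ in the same way for the right parts.

Suppose that $uv\ge16n$. There are at least $n/(3s)\ge k=\lceil3\log n\rceil$ left parts of size at least $u$, and as many right parts of size at least $v$. Each such left part is joined to each such right part. The probability that some copy of this type is monochromatic is thus at most $t^{2k}2^{1-k^2}=o(1)$.

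Suppose that $uv<16n$. At least $n/3$ edges join a left part of size at most $u$ to a right part of size at most $v$. They use at least $n/768$ pairs of blocks, and these pairs are determined by the partition. The probability that some copy of this type is monochromatic is at most $\binom{2n+t}t2^{1-n/768}$, which is $o(1)$ if $\delta$ is small enough.

Hence $\OR(\cM(\pi);2)>st=\Omega(n^2/\log n)$.
\end{proof}

For many colors we superimpose $q$ independent copies of Fox's construction~\cite{fox}, in which dyadic rectangles are deleted at random.

\begin{proof}[Proof of part~\ref{it-lower} of Theorem~\ref{thm-many}]
Let $k=\lfloor\sqrt n\rfloor$ and choose $\pi$ with $\pi((i-1)k+j)=(j-1)k+i$ for all $i,j\in[k]$. Let $N$ be the largest power of two not exceeding $(\sqrt n/\log^4n)^q$, and put $p=3\ln(2N)/k$. For every color and every ordered pair $(I,J)$ of dyadic intervals in $[N]$, \emph{ban} the color on $I\times J$ with probability $p$, independently. A color is \emph{available} for a pair $x<y$ if it is not banned on any $I\times J$ that contains $(x,y)$.

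Suppose that one color is available for all edges of a copy of $\cM(\pi)$. By the choice of $\pi$, there are disjoint intervals $I_1,\dots,I_k,J_1,\dots,J_k$ with an edge of the copy in every $I_i\times J_j$. Replace each interval by the smallest dyadic interval containing it. These dyadic intervals are distinct, since an interval with more than one element contains the two middle elements of its replacement. We get $k^2$ distinct products on which the color is not banned. There are fewer than $2N$ dyadic intervals, so this happens with probability at most
\[
q(2N)^{2k}e^{-pk^2}=q(2N)^{-k}=o(1).
\]

A given pair has no available color with probability at most
\[
\bigl(p(1+\log N)^2\bigr)^q=O_q\bigl((\log^3n/\sqrt n)^q\bigr)=o(1/N).
\]
By Markov's inequality, there is an outcome with no copy as above and with at most $N/2$ such pairs. Delete one vertex of each of these pairs, and give every remaining pair an available color. We obtain a $q$-coloring on at least $N/2\ge n^{q/2}/(4\log^{4q}n)$ vertices without a monochromatic copy of $\cM(\pi)$.
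\end{proof}

\end{document}
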